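\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Rl}{\mathbb{R}_l^+}
\newcommand{\one}{\mathds{1}}

\begin{document}
\title{A short proof of the Riesz theorem\\ in synthetic topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bidlingmaier, Faissole and Spitters base their semantics of probabilistic programs on a constructive Riesz theorem: valuations and lower integrals on a set form isomorphic partial orders.
The hard step is additivity of the integral, which they derive from a combinatorial identity of Horn and Tarski and an analysis of the level sets of a sum of two functions.

We give a short proof of the same theorem that needs neither.
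A telescoping sum shows that adding the indicator function of an open set to an arbitrary function raises its integral by the value of that set.
Additivity and uniqueness of the integral then follow from one further lemma.
The proof is predicative, uses no countable choice, and allows infinite values throughout.
\end{abstract}

\section{Introduction}

A distribution can be described by the weights it gives to open sets, or by the expected values it gives to functions.
The first description, a \emph{valuation}, is the convenient one for constructing examples such as the Lebesgue valuation.
The second, a \emph{lower integral}, is the convenient one for composing probabilistic programs.
The central result of \citet[Theorem 3]{BFS} is a Riesz theorem which says that the two descriptions agree in synthetic topology.
It underlies their Giry monad and their version of the Fubini theorem.

The difficulty is to show that the integral of a valuation $\mu$ is additive.
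Open sets have no complements, so they cannot be cut into disjoint pieces, and the values of $\mu$ are lower reals, which cannot be subtracted.
Following \citet{CoquandSpitters} and \citet{VickersMonad}, the proof in \citet{BFS} uses the generalized modularity lemma of \citet{HornTarski} to merge the level sets of $f$ with those of $g$.
It then compares the result with the level sets of $f + g$ on successively finer grids, once for each inequality.

We observe that the level sets of $f + g$ are never needed.
It is enough to know those of $f + \one_U$ for an open set $U$, and these are very simple:
\[
  [f + \one_U > k] = [f > k] \cup (U \cap [f > k - 1]).
\]
One use of the modularity law at each level gives a telescoping sum, and hence
\begin{equation}
  \label{eq:key}
  \int (f + \one_U) \, d\mu = \int f \, d\mu + \mu(U)
\end{equation}
for \emph{every} $f$.
Since $f$ is arbitrary, we can add a second function $g$ to it one thin layer at a time, without approximating $f$ at all.
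The same computation applies to any lower integral that restricts to $\mu$, so it proves uniqueness too.

Section \ref{sec:preliminaries} fixes the setting, and Section \ref{sec:lower-reals} proves two elementary facts about lower reals.
Section \ref{sec:riesz} states and proves the Riesz theorem (Theorem \ref{th:riesz}).
Section \ref{sec:conclusion} compares the proof with earlier ones, including the classical proofs for Choquet integrals, and records what we take from them.

\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Logical foundations}
As in \citet{BFS}, we reason constructively and predicatively about the sets of homotopy type theory, without countable choice.
Disjunction and existence are always meant in the truncated sense, and we only use them to prove propositions.

\paragraph{Order theory}
A family is \emph{enumerable} if $\mathbb{N}$ surjects onto its index set; in particular the index set is inhabited.
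A map of partial orders is \emph{$\omega$-continuous} if it is monotone and preserves joins of enumerable directed families.
A \emph{chain} is an increasing sequence.
Order and arithmetic on sets of functions are pointwise.

\paragraph{Open subsets}
The Sierpinski space $\mathbb{S}$ is the initial $\sigma$-frame, regarded as a set of truth values \citep{Gilbert}.
All we need to know about it is that it contains $\bot$ and $\top$ and is closed under binary conjunction and enumerable disjunction.
The \emph{open} subsets of a set $A$ are the maps $A \to \mathbb{S}$.
They form a partial order $\mathcal{O}(A)$ that is closed under finite intersections and under finite and enumerable unions.

\section{The lower reals}
\label{sec:lower-reals}

\begin{definition}
  A \emph{non-negative lower real} is an open subset $x$ of $\mathbb{Q}$ that contains the negative rationals, is downward closed, and is \emph{rounded}: each of its elements lies strictly below another.
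  We write $q < x$ for $q \in x$, and $\Rl$ for the set of non-negative lower reals ordered by inclusion.
\end{definition}

A rational $c \geq 0$ is identified with $\{ q \mid q < c \}$, and $\infty = \mathbb{Q}$ is allowed.
Enumerable joins, sums, and multiples by a rational $c > 0$ are given by
\begin{align*}
  q < \textstyle\bigvee_i x_i &\iff q < x_i \text{ for some } i, \\
  q < x + y &\iff q = a + b \text{ for some rationals } a < x,\ b < y, \\
  q < c x &\iff q / c < x.
\end{align*}
The right-hand sides lie in $\mathbb{S}$ by its closure properties.
Unfolding these formulas gives the usual rules.
Addition is associative and commutative, and its unit is the least element $0$.
Multiplication by positive rationals is associative and unital, distributes over sums in both arguments, and preserves enumerable joins in $x$.
Addition preserves enumerable joins in each argument, so it is $\omega$-continuous in both together.
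Roundedness gives $x = \bigvee_{n \geq 1} (1 - 2^{-n}) x$.
An infinite sum denotes the join of its chain of partial sums.

For $s \in \mathbb{S}$ define $r(s) \in \Rl$ by
\[
  q < r(s) \iff q < 0 \,\lor\, (s \land q < 1).
\]
Then $r$ is $\omega$-continuous, $r(\bot) = 0$ and $r(\top) = 1$.
The \emph{indicator function} of $U \in \mathcal{O}(A)$ is $\one_U = r \circ U$.

\begin{lemma}
  \label{lem:plus-r}
  For $x \in \Rl$, $s \in \mathbb{S}$ and $q \in \mathbb{Q}$,
  \[
    q < x + r(s) \iff q < x \,\lor\, (s \land q - 1 < x).
  \]
\end{lemma}
\begin{proof}
  Let $q = a + b$ with $a < x$ and $b < r(s)$.
  Either $b < 0$, and then $q < a$; or $s$ holds and $b < 1$, and then $q - 1 < a$.
  Conversely, $x \leq x + r(s)$, and if $s$ holds then $x + r(s) = x + 1$.
\end{proof}

Let $N(x) = \sum_{k \geq 1} r(k < x)$, the lower real that counts the positive integers below $x$.
The next lemma is the usual dyadic approximation.

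\begin{lemma}
  \label{lem:dyadic}
  For $x \in \Rl$, the sequence $(2^{-n} N(2^n x))_{n \geq 1}$ is a chain with join $x$.
\end{lemma}
\begin{proof}
  If $k < x$, then both $2k - 1$ and $2k$ lie below $2x$.
  Hence $2 N(x) \leq N(2x)$ for all $x$, and the sequence is a chain.

  To bound it by $x$, it suffices to show $N(x) \leq x$ for all $x$.
  Let $y_K \leq K$ be the $K$th partial sum of $N(x)$, so $y_0 = 0$, and assume $y_{K - 1} \leq x$.
  If $q < y_K$, then by Lemma \ref{lem:plus-r} either $q < y_{K - 1}$, or $K < x$ and $q - 1 < y_{K - 1} \leq K - 1$.
  In both cases $q < x$, so $y_K \leq x$.

  Finally, let $0 \leq q < x$.
  By roundedness there are $n, K \geq 1$ with $q < 2^{-n} K < x$.
  The first $K$ terms of $N(2^n x)$ are then equal to $1$, so $q < 2^{-n} N(2^n x)$.
\end{proof}

\section{Integrals and Valuations}
\label{sec:riesz}

Let $A$ be any set.
For $f : A \to \Rl$ and $q \in \mathbb{Q}$, the level set $[f > q] = \{ a \in A \mid q < f(a) \}$ is open by the definition of lower reals.
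The following notions are those of \citet{BFS}.

\begin{definition}
  A \emph{valuation} on $A$ is an $\omega$-continuous map $\mu : \mathcal{O}(A) \to \Rl$ with $\mu(\emptyset) = 0$ that is \emph{modular}:
  \[
    \mu(U) + \mu(V) = \mu(U \cup V) + \mu(U \cap V).
  \]
  A \emph{lower integral} on $A$ is an $\omega$-continuous map $\mathcal{I} : (A \to \Rl) \to \Rl$ with $\mathcal{I}(0) = 0$ that is \emph{additive}:
  \[
    \mathcal{I}(f + g) = \mathcal{I}(f) + \mathcal{I}(g).
  \]
  Ordered pointwise, they form partial orders $\mathfrak{V}(A)$ and $\mathfrak{G}(A)$.
  The \emph{sub-probability} suborders $\mathfrak{V}_{\leq 1}(A)$ and $\mathfrak{G}_{\leq 1}(A)$ are defined by the conditions $\mu(A) \leq 1$ and $\mathcal{I}(\one_A) \leq 1$.
\end{definition}

\begin{theorem}[Riesz]
  \label{th:riesz}
  For a lower integral $\mathcal{I}$ let $\mu_\mathcal{I}(U) = \mathcal{I}(\one_U)$.
  Then $\mathcal{I} \mapsto \mu_\mathcal{I}$ is an order isomorphism $\mathfrak{G}(A) \cong \mathfrak{V}(A)$, and it restricts to an order isomorphism $\mathfrak{G}_{\leq 1}(A) \cong \mathfrak{V}_{\leq 1}(A)$.
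\end{theorem}

We first check that the map is well defined.

\begin{lemma}
  \label{lem:restriction}
  If $\mathcal{I}$ is a lower integral, then $\mu_\mathcal{I}$ is a valuation.
\end{lemma}
\begin{proof}
  The map $U \mapsto \one_U$ is $\omega$-continuous and sends $\emptyset$ to $0$, so only modularity is in question.
  By Lemma \ref{lem:plus-r},
  \[
    q < r(s) + r(t) \iff q < 0 \,\lor\, ((s \lor t) \land q < 1) \,\lor\, (s \land t \land q < 2).
  \]
  The right-hand side is unchanged when $(s, t)$ is replaced by $(s \lor t, s \land t)$.
  Hence $\one_U + \one_V = \one_{U \cup V} + \one_{U \cap V}$, and we apply $\mathcal{I}$.
\end{proof}

To construct the inverse, fix a valuation $\mu$.

\begin{definition}
  \label{def:integral}
  For $f : A \to \Rl$ let
  \[
    S(f) = \sum_{k \geq 1} \mu([f > k])
    \qquad \text{and} \qquad
    \int f \, d\mu = \bigvee_{n \geq 1} 2^{-n} S(2^n f).
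  \]
\end{definition}

Since $[f > k] = [2f > 2k] \subseteq [2f > 2k - 1]$, we have $2 S(f) \leq S(2f)$.
The join is therefore taken over a chain, and shifting its index gives
\begin{equation}
  \label{eq:doubling}
  \int 2f \, d\mu = 2 \int f \, d\mu.
\end{equation}
Clearly $\int 0 \, d\mu = 0$.
The integral is $\omega$-continuous in $f$, because level sets, $\mu$, finite sums and rational multiples are $\omega$-continuous and joins commute with joins.
We now prove equation \eqref{eq:key}, which is the only place where the modularity of $\mu$ is used.

\begin{lemma}
  \label{lem:key}
  For all $f : A \to \Rl$ and $U \in \mathcal{O}(A)$,
  \[
    \int (f + \one_U) \, d\mu = \int f \, d\mu + \mu(U).
  \]
\end{lemma}
\begin{proof}
  Put $F_k = [f > k]$, $G_k = [f + \one_U > k]$ and $C_k = U \cap F_k$.
  For $k \geq 1$ we have $C_{k - 1} \cup F_k = G_k$ by Lemma \ref{lem:plus-r}, and $C_{k - 1} \cap F_k = C_k$.
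  Thus
  \[
    \mu(C_{k - 1}) + \mu(F_k) = \mu(G_k) + \mu(C_k).
  \]
  We may think of $C_k$ as a carry passed from one level to the next.
  By induction on $K$,
  \[
    \mu(C_0) + \sum_{k = 1}^K \mu(F_k) = \sum_{k = 1}^K \mu(G_k) + \mu(C_K).
  \]
  As $C_K \subseteq G_{K + 1}$, the right-hand side lies between the $K$th and the $(K + 1)$st partial sum of $S(f + \one_U)$.
  Taking the join over $K$ gives
  \begin{equation}
    \label{eq:carry}
    S(f + \one_U) = S(f) + \mu(U \cap [f > 0]).
  \end{equation}

  Now let $m = 2^n$, and apply \eqref{eq:carry} to $mf + j \one_U$ for $j = 0, \dots, m - 1$ in turn.
  The first step adds at most $\mu(U)$.
  Each later step adds exactly $\mu(U)$, because the function is by then positive on $U$.
  Dividing by $m$, we obtain
  \[
    \tfrac{1}{m} S(mf) + (1 - \tfrac{1}{m}) \mu(U)
    \;\leq\; \tfrac{1}{m} S(m (f + \one_U))
    \;\leq\; \tfrac{1}{m} S(mf) + \mu(U).
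  \]
  As $n$ varies, both outer terms are sums of chains and have join $\int f \, d\mu + \mu(U)$.
  The middle term has join $\int (f + \one_U) \, d\mu$.
\end{proof}

The last lemma gives both additivity and uniqueness.

\begin{lemma}
  \label{lem:layers}
  Let $\Phi : (A \to \Rl) \to \Rl$ be $\omega$-continuous, and suppose that
  \[
    \Phi(2f) = 2 \Phi(f)
    \qquad \text{and} \qquad
    \Phi(f + \one_U) = \Phi(f) + \mu(U)
  \]
  for all $f$ and all open $U$.
  Then $\Phi(f + g) = \Phi(f) + \int g \, d\mu$ for all $f, g : A \to \Rl$.
\end{lemma}
\begin{proof}
  Applying $N$ pointwise, we have $N(g) = \sum_{k \geq 1} \one_{[g > k]}$.
  Add these indicator functions to $f$ one at a time and use $\omega$-continuity to get
  \[
    \Phi(f + N(g)) = \Phi(f) + S(g).
  \]
  Substituting $2^n f$ and $2^n g$ and dividing by $2^n$ gives
  \[
    \Phi(f + 2^{-n} N(2^n g)) = \Phi(f) + 2^{-n} S(2^n g).
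  \]
  Take the join over $n$.
  The left-hand side becomes $\Phi(f + g)$ by Lemma \ref{lem:dyadic} and $\omega$-continuity, and the right-hand side becomes $\Phi(f) + \int g \, d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:riesz}]
  Let $\mu$ be a valuation.
  By \eqref{eq:doubling} and Lemma \ref{lem:key}, we may take $\Phi = \int - \, d\mu$ in Lemma \ref{lem:layers}.
  Thus $\int - \, d\mu$ is additive, and hence a lower integral.
  Lemma \ref{lem:key} with $f = 0$ shows that it restricts to $\mu$ on indicator functions.

  Let $\mathcal{I}$ be a lower integral.
  By Lemma \ref{lem:restriction} and additivity, we may take $\mu = \mu_\mathcal{I}$ and $\Phi = \mathcal{I}$ in Lemma \ref{lem:layers}.
  For $f = 0$ this gives $\mathcal{I}(g) = \int g \, d\mu_\mathcal{I}$.

  So $\mathcal{I} \mapsto \mu_\mathcal{I}$ and $\mu \mapsto \int - \, d\mu$ are mutually inverse.
  Both are monotone by their definitions, and the sub-probability conditions correspond because $\mu_\mathcal{I}(A) = \mathcal{I}(\one_A)$.
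\end{proof}

\section{Conclusion}
\label{sec:conclusion}

\emph{Contributions.}
We have proved the Riesz theorem of \citet{BFS} for all sets and all valuations, in the logic in which it was stated.
The inverse of a bijection is unique, so Definition \ref{def:integral} yields their integral, and their later constructions are unaffected.
The modular monoid, the generalized modularity lemma and the two estimates for the level sets of $f + g$ are replaced by Lemma \ref{lem:key}.
Their uniqueness argument appeals to linearity over $\Rl$, which they derive from a presentation of $\Rl$ as an $\omega$-cpo completion; here it is the case $f = 0$ of Lemma \ref{lem:layers}.
We use no induction principle for $\mathbb{S}$, so the proof works for every set of truth values with the closure properties of Section \ref{sec:preliminaries}.

\emph{Related work.}
Integration by level sets is due to \citet{Choquet}.
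It was developed for continuous valuations by \citet{Tix}, and constructively for locales by \citet{VickersIntegrals}.
Definition \ref{def:integral} is the dyadic form of this integral, and Lemmas \ref{lem:dyadic} and \ref{lem:restriction} are standard.
The closest constructive results are the localic Riesz theorems of \citet{CoquandSpitters} and \citet{VickersMonad}, both of which go through the identity of \citet{HornTarski}.
\citet{Collins} states the correspondence in computable analysis and leaves linearity to the reader.

The classical counterpart of additivity is Choquet's theorem that a submodular capacity has a subadditive integral.
\citet{PonceSpector} and \citet{Lovasz} prove it by rearranging a finite family of sets into a nested one.
The short proof of \citet{Alfonsi} treats integer-valued functions by an induction that halves their range, using a combinatorial lemma on subsets of $\mathbb{N}^2$.
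These proofs first settle the case of two step functions and then approximate both summands.
Those of Alfonsi and Lov\'asz do so uniformly, for bounded functions and bounded capacities.

Replacing two sets by their union and intersection is the \emph{uncrossing} step of these rearrangements.
Repeating it to insert one set into a nested family, as we do to obtain \eqref{eq:carry}, is also the natural induction step for the Horn--Tarski identity, and we do not claim this device as new.
Our contribution is to apply it to all the level sets of an arbitrary function and to pass at once to the exact identity \eqref{eq:key}.
No general rearrangement theorem and no separate integral of step functions is then required, only one summand is approximated, and uniqueness needs no argument of its own.

\end{document}
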